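\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Prescribed curvature in smooth gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\small
\noindent\emph{2020 Mathematics Subject Classification:} 53C05, 35A01 (Primary), 70S15, 58C15, 17B20 (Secondary)

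\noindent\emph{Key words:} gauge symmetry, local solvability, Nash--Moser theorem, Noether identity, prescribed curvature, Yang--Mills current

\begin{abstract}
We prove that a smooth 2-form on a three-manifold, with values in a semisimple Lie algebra without complex simple ideals, is the curvature of a smooth connection near every point where its 2-jet is generic. The same holds for Yang--Mills currents. For these algebras, which include all compact and all split ones, this removes real analyticity from the three-dimensional existence theorems of DeTurck, Goldschmidt and Talvacchia. For compact algebras, an explicit condition on the value of the form at one point suffices. Every covector is characteristic for the equations. We reduce their linearization twice, first by the gauge transformations and then by a bundle of centralizers over the cotangent bundle, and we choose the connection so that the remaining operator is of real principal type.
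\end{abstract}
\normalsize

\section{Introduction}

The passage from potentials to field strengths is the basic reduction of gauge theory: by Utiyama's theorem \cite{Ut}, a gauge invariant first order Lagrangian sees a connection $A$ only through its curvature $F_A$. The opposite passage asks which Lie algebra valued 2-forms are, locally, curvatures. For an Abelian group the answer is the Poincar\'e lemma. For a semisimple group it depends on the dimension. On a surface the problem is an ordinary differential equation. In dimension at least four it is overdetermined, and the Bianchi identity generically leaves at most one candidate for $A$ (see \cite{MoSh}). In dimension three, the equation
\begin{equation}\label{eq:curv}
{\rm d}A+\tfrac12[A\wedge A]=B
\end{equation}
has as many unknowns as equations. It is the gauge analogue of the prescribed Ricci curvature equation, whose smooth local theory is due to DeTurck \cite{De}. Its companion is the Yang--Mills equation with a prescribed source,
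\begin{equation}\label{eq:curr}
{\rm d}_A\star F_A=B.
\end{equation}

Equation \eqref{eq:curv} was studied by Tsarev \cite{Ts} and by DeTurck and Talvacchia \cite{DT}. For groups of rank one it was also analyzed by R.~Bryant with exterior differential systems, and we claim no novelty in that case. The most general result known to us is that of DeTurck, Goldschmidt and Talvacchia \cite{DGT}: for a semisimple group, both equations are locally solvable when the data are generic and \emph{real analytic}. These authors found that solutions obey, besides the Bianchi identity, further identities attached to the invariant polynomials of the Lie algebra.

Analyticity enters through the Cartan--K\"ahler theorem, and it cannot be removed by fixing a gauge. Indeed, even after the Bianchi identity is added to the system, every covector $\xi$ is characteristic. The kernel of the symbol is the centralizer of the element $B(\xi)$ of the Lie algebra, and this is never zero. To our knowledge, the generic smooth problem has remained open for every simple group of rank at least two.

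Here we solve both equations for smooth $B$ with generic 2-jet, for every semisimple Lie algebra without complex simple ideals (Theorem \ref{th:main}). For compact algebras, the hypothesis is an explicit open and dense condition on the value of $B$ at a single point, and there are infinitely many gauge inequivalent solutions.

The method resembles in part the gauge reduction scheme of Castrill\'on L\'opez and Rodr\'iguez Abella \cite{CR}. In that scheme the symmetry group varies from point to point, the derivatives of the symmetries are confined to an affine subbundle, and the vertical part of the reduced equations is the Noether law. Our reduction proceeds in two stages. For the gauge transformations, the vertical equation confines $A$ to an affine subbundle of the bundle of connections. The centralizers of the elements $B(\xi)$ then form a bundle of Abelian Lie algebras over the punctured cotangent bundle, which is a residual symmetry of the symbol. The vertical equation of this second symmetry is governed by a symmetric matrix whose size is the rank of the group. This matrix depends on the value of $A$, so that we can choose the type of the equation by moving inside the affine subbundle. No theorem of \cite{CR} is needed in the proofs. The strategy of selecting a jet with good characteristics and applying the Nash--Moser theorem comes from the isometric embedding problem \cite{BGY,GY,NM}, and the simplification of a linearized operator by composition with differential operators is in the spirit of \cite{Gr}.

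Section \ref{sec:prelim} collects the algebraic and analytic tools. In Section \ref{sec:geometry} we introduce the characteristic curve and show that it can be made nonsingular for generic data, and free of real points for compact groups. Section \ref{sec:reduction} carries out the two reductions and produces a tame right inverse of the linearized operator. In Section \ref{sec:reconstruction} we reconstruct the connection, first formally and then smoothly, and we obtain the main theorem. Section \ref{sec:examples} contains examples.

Some questions are left open. For a complex simple Lie algebra regarded as a real one, the characteristic determinant is complex valued and our argument does not apply. We also do not treat \eqref{eq:curr} in dimension greater than three, or the global problem.

In what follows, all data are $C^\infty$. Since the results are local, we work near $0\in\R^3$ with a trivialized bundle. Repeated coordinate indices are summed. Symbols are obtained by replacing $\partial_i$ with $\xi_i$, except in \S\ref{sec:tame}, where $D_i=-\mathrm i\partial_i$ is used; in even order the two conventions differ at most by a sign. For a polynomial $w(x,\xi)=\sum w^\alpha(x)\xi^\alpha$ we write $w(x,\partial)=\sum w^\alpha(x)\partial^\alpha$ and $\langle w(x,\partial),T\rangle=\sum\langle w^\alpha(x),\partial^\alpha T\rangle$.

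\section{Preliminaries}\label{sec:prelim}

A real simple Lie algebra is either a complex simple Lie algebra regarded as a real one, or \emph{absolutely simple}, that is, with simple complexification. Both equations decouple along simple ideals. Hence, until Theorem \ref{th:main}, we assume that $\g$ is absolutely simple of rank $r$. We denote by $\langle\cdot,\cdot\rangle$ minus the Killing form, extended bilinearly to $\g_\CC$.

\subsection{Field operators and the Noether identity}

A connection is a triple $A=(A_1,A_2,A_3)$ of $\g$-valued functions, and $\nabla_i=\partial_i+\ad A_i$. A 2-form is written as $B=\frac12\epsilon_{ijk}B^i\,{\rm d}x^j\wedge{\rm d}x^k$, and we put $B(\xi)=\xi_iB^i$. We fix a Riemannian metric $g$ which is Euclidean at the origin, and we treat simultaneously the operators
\[
\E(A)=F_A,\quad\text{of order }\kappa=1,\qquad\qquad \E(A)={\rm d}_A\star F_A,\quad\text{of order }\kappa=2.
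\]
Both are gauge equivariant and satisfy the Noether identity
\begin{equation}\label{eq:noether}
\nabla_i\E(A)^i=0.
\end{equation}
For $\kappa=1$ this is the Bianchi identity, and for $\kappa=2$ it follows from $[F_A\wedge\star F_A]=0$. Let $L_A$ be the linearization of $\E$ at $A$, and let $E=\E(A)$. Equivariance and the derivative of \eqref{eq:noether} give, for every $A$,
\begin{equation}\label{eq:linid}
(L_A\nabla u)^i=[E^i,u],\qquad\qquad\nabla_i(L_Aa)^i=[E^i,a_i].
\end{equation}
The principal symbol of $L_A$ is $\ell(\xi)a=\xi\wedge a$ or $\ell(\xi)a=\xi\wedge\star(\xi\wedge a)$, respectively. Its transpose is $(-1)^\kappa\ell(\xi)$. For real $\xi\neq0$, its kernel is $\xi\otimes\g$ and its image is $\{f\in\g^3:\xi_if^i=0\}$.

\subsection{The bundle of centralizers}

An element $X\in\g_\CC$ is \emph{regular} if its centralizer $\mathfrak z(X)$ has dimension $r$. The other elements form a closed algebraic cone of codimension three (see \cite{Ve}). Let $e_1,\dots,e_r:\g\to\g$ be the gradients of a system of real homogeneous generators of the invariant polynomials, and let $m_j=\deg e_j$. We may assume that $e_1(X)=X$, and then $m_j\geq2$ for $j\geq2$. By a theorem of Kostant \cite{Ko}, the vectors $e_j(X)$ form a basis of the Abelian algebra $\mathfrak z(X)$ whenever $X$ is regular. We define
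\[
S_{jk}(X)=\ad e_j(X)\circ({\rm d}e_k)_X\in\operatorname{End}(\g_\CC).
\]

\begin{lemma}\label{lem:S}
The operators $S_{jk}$ are skew-symmetric, and
\[
S_{jk}=S_{kj}={\rm d}e_j\circ\ad e_k,\qquad S_{jk}X=0,\qquad S_{jk}[X,W]=[e_j,[e_k,W]].
\]
\end{lemma}

\begin{proof}
Differentiating $[e_j,e_k]=0$ gives $S_{jk}=S_{kj}$. Since $e_k$ is equivariant, $({\rm d}e_k)_X$ commutes with $\ad\mathfrak z(X)$ and sends $[X,W]$ to $[e_k,W]$. It is symmetric, being a Hessian, and it sends $X$ to $m_ke_k$. The assertions follow.
\end{proof}

\begin{definition}\label{def:regular}
A triple $B\in\g^3$ is \emph{regular} if $B(\xi)$ is regular for every $\xi\in\CC^3\setminus0$.
\end{definition}

The pairs $(B,[\xi])\in\g_\CC^3\times\CC P^2$ for which $B(\xi)$ is not regular form a closed subvariety of codimension three. Hence the regular triples are the complement of a proper algebraic subset of $\g^3$. For a regular triple, the algebras $\mathfrak z(B(\xi))$ form a bundle over $\CC^3\setminus0$, with frame $e_j=e_j(B(\xi))$.

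\begin{lemma}\label{lem:hartogs}
Let $B$ be a regular triple.
\begin{enumerate}[(i)]
\item Every $\g$-valued polynomial $w(\xi)$ with $[B(\xi),w(\xi)]=0$ is of the form $\sum f_je_j$, with real polynomials $f_j(\xi)$.
\item If $w\in\g_\CC$ commutes with $B(\xi)$ for all $\xi$ in a two-dimensional subspace of $\CC^3$, then $w=0$.
\item The map $\g^3\to\g$, $a\mapsto[a_i,B^i]$, is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we may assume that $w$ is homogeneous. Its coordinates $f_j$ in the frame are holomorphic and homogeneous on $\CC^3\setminus0$, and real for real $\xi$. By Hartogs' theorem they are polynomials. In (ii), the same argument on the given plane shows that the coordinates of $w$ are polynomials of degree $-m_j<0$, so they vanish. Finally, a vector orthogonal to the image of the map in (iii) commutes with every $B^i$, and (ii) applies.
\end{proof}

Let $\gamma=1$ if $\kappa=1$, and $\gamma=|\xi|_g^2$ if $\kappa=2$. To any 2-form $B$ we attach the symbols $w_j=\gamma\,e_j(B(\xi))$, of degree $n_j=m_j+2\kappa-2$ in $\xi$.

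\begin{lemma}\label{lem:v}
There are $\g^3$-valued symbols $v_j$, polynomial in $(B,\xi)$ and homogeneous of degree $n_j-\kappa$ in $\xi$, such that
\begin{equation}\label{eq:v}
(\ell(\xi)v_j)^i=[B^i,w_j].
\end{equation}
\end{lemma}

\begin{proof}
The vector $f^i=[B^i,e_j]$ has degree $m_j$ and satisfies $\xi_if^i=0$. Hence $\xi\times\operatorname{curl}_\xi f=-(m_j+1)f$ and $\xi\wedge\star(\xi\wedge\star f)=-|\xi|_g^2f$. We take $v_j=-\operatorname{curl}_\xi f/(m_j+1)$ if $\kappa=1$, and $v_j=-\star f$ if $\kappa=2$.
\end{proof}

\begin{lemma}\label{lem:roots}
Let $\mathfrak t$ be a Cartan subalgebra of $\g_\CC$. The squares of the roots span $S^2\mathfrak t^*$, and the roots which are not orthogonal to a given root $\alpha$ span $\mathfrak t^*$.
\end{lemma}

\begin{proof}
The sum of the simple roots along a path of the Dynkin diagram is a root. By induction on the length of the path, the product of its two ends lies in the span of the squares. For the second claim, the span in question is preserved by the reflections in the roots that it contains, and by those in the roots orthogonal to $\alpha$. It is thus invariant under the Weyl group, which acts irreducibly.
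\end{proof}

\subsection{Tame maps}

We use the following results from \cite[Parts II and III]{Ha}. Spaces of smooth vector valued functions on a closed ball or a torus are tame Fr\'echet spaces, nonlinear differential operators are smooth tame maps, and compositions of smooth tame maps are smooth tame. If a smooth tame family of linear maps is invertible, and the family of inverses is continuous and tame, then the latter is smooth tame.

\begin{theorem}[Nash--Moser, {\cite[Theorem III.1.1.3]{Ha}}]\label{th:NM}
Let $\Phi$ be a smooth tame map from an open subset of a tame Fr\'echet space to a tame Fr\'echet space. If its derivative has a smooth tame family of right inverses, then the image of every neighborhood of a point $A$ contains a neighborhood of $\Phi(A)$.
\end{theorem}

\section{Geometry of the characteristic curve}\label{sec:geometry}

Given $B=(B^i)\in\g^3$ and $C=(C_i^k)\in\g^9$, we put $C_i(\xi)=\xi_kC_i^k$ and define
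\begin{equation}\label{eq:M}
M_{jk}(\xi)=\big\langle B^i,S_{jk}(B(\xi))\,C_i(\xi)\big\rangle,\qquad\Delta(\xi)=\det M(\xi).
\end{equation}
The matrix $M$ is symmetric, and $\Delta$ is homogeneous of degree $2\sum m_j$. We call $\{\Delta=0\}\subset\CC P^2$ the \emph{characteristic curve}.

Now let $B$ be a 2-form with $B(0)$ regular, and let $a\in\g^3$ be a candidate for the value $A(0)$. In this section $B$ and its derivatives are evaluated at $0$. We use \eqref{eq:M} with $C_i^k=\partial_iB^k+[a_i,B^k]$, and we set
\begin{align}
q(a)&=\sum_{i<k}\big\langle[B^i,B^k],[a_i,a_k]\big\rangle,\nonumber\\
I(a)&=q(a)+\big\langle B^k,[a_i,\partial_kB^i]\big\rangle+\big\langle B^k,\partial_k\partial_iB^i\big\rangle-3\big\langle[B^1,B^2],B^3\big\rangle.\label{eq:I}
\end{align}

\begin{definition}\label{def:adm}
The value $a$ is \emph{admissible} for $B$ if:
\begin{enumerate}[(i)]
\item (Noether condition) $C_i^i=0$.
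\item (Principal type) $\partial_\xi\Delta(\xi)\neq0$ for every $\xi\in\R^3\setminus0$.
\item (Quadratic constraint) $I(a)=0$, if $\kappa=1$.
\end{enumerate}
\end{definition}

By Lemma \ref{lem:hartogs}(iii), the first condition defines a nonempty affine space $\varphi+\mathfrak H$, where $\mathfrak H=\{a\in\g^3:[a_i,B^i]=0\}$. By Euler's formula, the second one needs to be checked only at the zeros of $\Delta$.

\subsection{Generic jets}

\begin{lemma}\label{lem:codim}
On $\g_\CC^5$, consider the function
\[
\Delta_0(X,Y,Z,U,V)=\det\big(\langle Y,S_{jk}(X)U\rangle+\langle Z,S_{jk}(X)V\rangle\big).
\]
The set $\Sigma$ where $\Delta_0$ and its differential vanish has codimension at least three.
\end{lemma}

\begin{proof}
We may discard the non-regular $X$. For regular $X$, with Jordan decomposition $X_s+X_n$, write the centralizer of $X_s$ as $\mathfrak l=\mathfrak c\oplus\mathfrak s$, with $\mathfrak c$ central and $\mathfrak s$ semisimple of rank $l$. Then $X_n$ is a principal nilpotent element of $\mathfrak s$, and $\mathfrak z(X)=\mathfrak c\oplus\mathfrak z_{\mathfrak s}(X_n)$. By Kostant's theorem the basic invariants define a submersion of the regular set into $\CC^r$. They map the elements with a given $l$ into the image of finitely many subspaces of codimension $l$ of a Cartan subalgebra. These elements therefore form a set of codimension at least $l$. It suffices to prove, for $l\leq2$, that the fiber $\Sigma_X\subset\g_\CC^4$ has codimension at least $3-l$.

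For $s=\sum s^{jk}e_je_k\in S^2\mathfrak z(X)$ put $S_s=\sum s^{jk}S_{jk}$. Call $(Y,Z)$ \emph{exceptional} if $S_sY=S_sZ=0$ for some $s\neq0$. If $(Y,Z)$ is not exceptional, the matrix defining $\Delta_0$ is a surjective linear function of $(U,V)$ with values in the symmetric matrices. The singular zeros of the determinant are the matrices of corank at least two, which have codimension three or do not exist. Thus for $l\le1$ we only have to bound the set of exceptional pairs.

\emph{Case $l=0$.} By Lemma \ref{lem:S}, $S_s$ vanishes on the Cartan subalgebra $\mathfrak z(X)$ and acts on the root space of $\alpha$ as the scalar $s(\alpha,\alpha)/\alpha(X)$. If $s\neq0$, Lemma \ref{lem:roots} gives a root with $s(\alpha,\alpha)\neq0$. Hence an exceptional pair satisfies $Y_{\pm\alpha}=Z_{\pm\alpha}=0$ for some $\alpha$, a condition of codimension four.

\emph{Case $l=1$.} Here $\mathfrak s$ is the copy of $\mathfrak{sl}_2$ attached to a root $\alpha$, with standard basis $(n,h,f)$ and $n=X_n$. Choose $W=f+\sum W_\beta$, with one vector $W_\beta\neq0$ for each nonzero weight $\beta$ of $\mathfrak c$ in $\g_\CC$, such that $[n,W_\beta]\neq0$ whenever $n$ acts nontrivially on that weight space. Let $s=s_0n^2+2nc+s_2$, where $c\in\mathfrak c$ and $s_2\in S^2\mathfrak c$. By Lemma \ref{lem:S}, the equation $S_s[X,W]=0$ gives $s_0=0$ in weight zero, and then
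\[
2\beta(c)[n,W_\beta]+s_2(\beta,\beta)W_\beta=0
\]
for every $\beta$. Since $\ad n$ is nilpotent, $s_2(\beta,\beta)=0$, so $s_2=0$ by Lemma \ref{lem:roots}. It follows that $c$ is annihilated by all roots not orthogonal to $\alpha$, and the same lemma gives $c=0$. So $s\mapsto S_sY$ is injective for one $Y$, and hence for all $Y$ outside a proper subvariety. Both members of an exceptional pair lie in this subvariety, a condition of codimension at least two.

\emph{Case $l=2$.} It suffices to show that $\Delta_0(X,\cdot)$ is not identically zero. Consider the forms $\mu_{W,U}(e,e')=\langle[e,[e',W]],U\rangle$ on $\mathfrak z(X)$. Taking $Y$ and $Z$ in $[X,\g_\CC]$, we see that we need a nondegenerate sum of two such forms.

If $\mathfrak s$ is not simple, let $n_1,n_2$ be the two components of $X_n$. Otherwise, let $n_1=X_n$ and let $n_2$ be the highest root vector; their degrees in the principal grading of $\mathfrak s$ are different. In both cases $n_1,n_2$ is a basis of $\mathfrak z_{\mathfrak s}(X_n)$. Complete them to $\mathfrak{sl}_2$-triples $(n_i,h_i,f_i)$, contained in the respective ideals in the first case and homogeneous in the second. Then $\mu_{f_i,f_i}(n_j,n_k)$ vanishes unless $j=k=i$, when it equals $-2\langle n_i,f_i\rangle\neq0$. So $\mu'=\mu_{f_1,f_1}+\mu_{f_2,f_2}$ has kernel exactly $\mathfrak c$.

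For $W,U\in\mathfrak l^\perp$, the restriction of $\mu_{W,U}$ to $\mathfrak c$ is $\sum_\beta\langle W_\beta,U_{-\beta}\rangle\beta^2$. The weights span $\mathfrak c^*$, so we can make it nondegenerate. Since $\mathfrak z(X)$ preserves $\mathfrak l$ and $\mathfrak l^\perp$,
\[
\mu_{W+f_1,\,U+tf_1}+\mu_{f_2,\,tf_2}=\mu_{W,U}+t\mu',
\]
and this form is nondegenerate for large $t$.
\end{proof}

\begin{proposition}\label{prop:generic}
Outside a proper algebraic subset of the space of 2-jets at $0$, every 2-form $B$ has $B(0)$ regular and possesses an admissible value.
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the space of complex pairs $(B,C)$ with $C_i^i=0$. The pairs for which $\partial_\xi\Delta$ vanishes somewhere on $\CC^3\setminus0$ form an algebraic subset. We first show that it is proper. Formula \eqref{eq:M} is invariant under the simultaneous action of $\operatorname{GL}(3,\CC)$ on $B$, $C$ and $\xi$. At $\xi=(1,0,0)$, the term $i=1$ vanishes by Lemma \ref{lem:S}, so that
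\[
\Delta=\Delta_0(B^1,B^2,B^3,C_2^1,C_3^1).
\]
These five arguments are independent on $\mathcal V$. By Lemma \ref{lem:codim}, the singular zeros of $\Delta$ in $\mathcal V\times\CC P^2$ have codimension at least three, and they project into a proper subvariety of $\mathcal V$. Over its complement, $\{\Delta=0\}$ is a manifold on which ${\rm d}\Delta\neq0$. By Sard's theorem, its projection to $\mathcal V$ has a regular value there. At such a value $\partial_\xi\Delta\neq0$ on the whole curve, as required.

Consequently, a dense set of real pairs in $\mathcal V$ has the following three properties: $B$ is regular, $\partial_\xi\Delta\neq0$ on $\CC^3\setminus0$, and $\langle[B^1,B^2],[B^1,B^2]\rangle\neq0$. Start with any 2-jet. Perturb it so that $B$ is regular, choose $a\in\varphi+\mathfrak H$, perturb the pair $(B,C)$ into this dense set, and redefine $\partial_iB^k=C_i^k-[a_i,B^k]$. For the new jet, condition (ii) of Definition \ref{def:adm} holds on a nonempty Zariski open subset $\mathcal O$ of $\varphi+\mathfrak H$. If $\kappa=2$, every point of $\mathcal O$ is admissible.

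Let $\kappa=1$. The form $q$ takes opposite nonzero values at $(B^1,\pm B^2,0)\in\mathfrak H$. Hence $I$ takes both signs on $\varphi+\mathfrak H$, and so at two points of $\mathcal O$. The segment joining them has only finitely many points outside $\mathcal O$. Changing the second derivatives of $B$ adds an arbitrary constant to $I$ and does not affect $\mathcal O$. For all but finitely many small constants, the new function $I$ has a zero on the segment which lies in $\mathcal O$.

The jets with the stated property are therefore dense. They form a semialgebraic set by the Tarski--Seidenberg theorem, so the complement is contained in a proper algebraic subset.
\end{proof}

\subsection{Compact Lie algebras}

Let $\g$ be compact, so that $\langle\cdot,\cdot\rangle$ is positive definite. A regular $X\in\g$ determines an orthogonal decomposition $\g=\mathfrak t\oplus\bigoplus_{\alpha>0}\mathfrak m_\alpha$, where $\mathfrak t$ is its centralizer. An element $H\in\mathfrak t$ acts on the \emph{root plane} $\mathfrak m_\alpha$ as $\alpha(H)$ times a rotation by a right angle, and we take $\alpha(X)>0$.

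\begin{definition}\label{def:strong}
A regular triple $B$ is \emph{strongly regular} if, for some $\xi\in\R^3\setminus0$, no root plane of $B(\xi)$ is orthogonal to all of $B^1,B^2,B^3$.
\end{definition}

This condition is open, and perturbing $B^2$ with $B^1$ fixed shows that it is dense. For $a\in\mathfrak H$, consider the bilinear form on $\g$ given by
\[
Q_a(e,e')=\big\langle[B^i,e],[a_i,e']\big\rangle.
\]
It is symmetric because $[a_i,B^i]=0$. Let $\Gamma\subset\mathfrak H$ be the convex cone where $Q_a$ is positive definite.

\begin{lemma}\label{lem:cone}
If $B$ is regular, there is $a^+\in\Gamma$ with $q(a^+)>0$. If $B$ is strongly regular, there is also $a^-\in\Gamma$ with $q(a^-)<0$.
\end{lemma}

\begin{proof}
Take $a_i^+=B^i$. Then $Q_{a^+}(e,e)=\sum|[B^i,e]|^2$ and $q(a^+)=\sum_{i<k}|[B^i,B^k]|^2$, so the first claim follows from Lemma \ref{lem:hartogs}(ii). The second claim is invariant under $\operatorname{GL}(3,\R)$, acting on $B$ and contragrediently on $a$.

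If $r=1$, we may assume that the $B^i$ are orthonormal, with $[B^1,B^2]=cB^3$ and cyclically. For $a^-=(3B^1,3B^2,-2B^3)$ we find $Q_{a^-}=c^2\operatorname{diag}(1,1,6)$ and $q(a^-)=-3c^2$.

If $r\geq2$, we may assume that Definition \ref{def:strong} holds for $X=B^1$. Given real numbers $c_\alpha$, put $a'_k=\sum_\alpha c_\alpha B^k_\alpha$ for $k=2,3$, where $B^k_\alpha$ is the component in $\mathfrak m_\alpha$. The vector $[a_2',B^2]+[a_3',B^3]$ is orthogonal to $\mathfrak t$, because $\langle[e,B^k_\alpha],B^k_\alpha\rangle=0$ for $e\in\mathfrak t$. It therefore lies in $[\g,X]$, and we can choose $a'_1$ so that $a'\in\mathfrak H$. We have
\[
Q_{a'}|_{\mathfrak t}=\sum_{\alpha>0}c_\alpha\big(|B^2_\alpha|^2+|B^3_\alpha|^2\big)\,\alpha^2.
\]
By strong regularity and Lemma \ref{lem:roots}, this is an arbitrary symmetric form on $\mathfrak t$. Choose $H$ in the open Weyl chamber of $X$ and not proportional to $X$. Then choose the $c_\alpha$ so that $Q_{a'}|_{\mathfrak t}$ is positive definite and $Q_{a'}(X,H)<0$.

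The element $a^0=(H,0,0)$ lies in $\mathfrak H$, and $Q_{a^0}(e,e)=\sum\alpha(X)\alpha(H)|e_\alpha|^2$ is nonnegative with kernel $\mathfrak t$. Hence $a^-=a^0+\varepsilon a'$ lies in $\Gamma$ for small $\varepsilon>0$. Moreover, $q(a^-)=\varepsilon\,Q_{a'}(X,H)+O(\varepsilon^2)$ is negative.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $\g$ be compact. Assume that $B(0)$ is strongly regular if $\kappa=1$, and regular if $\kappa=2$. Then $B$ has admissible values of arbitrarily large norm.
\end{proposition}

\begin{proof}
Let $a=\varphi+\lambda b$ with $b\in\mathfrak H$. By Lemma \ref{lem:S},
\[
M_{jk}=M_{jk}\big|_{a=\varphi}+\lambda\,Q_b(e_j,e_k).
\]
If $b$ stays in a compact subset of $\Gamma$ and $\lambda$ is large, this matrix is positive definite on the real unit sphere. Then $\Delta$ has no zeros on $\R^3\setminus0$. For $\kappa=2$ we take $b=a^+$. For $\kappa=1$ we have $I(a)=\lambda^2q(b)+O(\lambda)$, so for each large $\lambda$ there is $b$ on the segment $[a^-,a^+]\subset\Gamma$ with $I(a)=0$. The segment does not contain $0$, so $|a|\to\infty$ with $\lambda$.
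\end{proof}

\section{Reduction of the linearized equation}\label{sec:reduction}

\subsection{Reduction by stages}

In this subsection $A$ is any connection, not necessarily a solution. The symbols $e_j,w_j,v_j$ are formed with $E=\E(A)$ in place of $B$, and $M,\Delta$ with the pair $(E^i,\nabla_iE^k)$. We consider three kinds of variations of $A$:
\[
N_1a=a,\qquad N_2u=\nabla u,\qquad N_{3,k}\phi=\nabla\big(w_k(x,\partial)\phi\big)-v_k(x,\partial)\phi.
\]
Here $u$ is $\g$-valued and $\phi$ is scalar. The second kind is vertical for the gauge symmetry, and the third lifts the residual symmetry. The operators $L_AN_1$ and $L_AN_2$ have orders $\kappa$ and $0$, with symbols $\sigma_1=\ell(\xi)$ and $(\sigma_2u)^i=[E^i,u]$. Define
\[
\pi:\g^3\to\R^r,\qquad\pi_jf=\langle e_j,\xi_if^i\rangle.
\]
If $\xi$ is real and $X=E(\xi)$ is regular, then $[X,\g]$ is the orthogonal space of the $e_j$. Hence $\pi$ is surjective and
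\begin{equation}\label{eq:ker}
\ker\pi=\operatorname{im}\sigma_1+\operatorname{im}\sigma_2.
\end{equation}

\begin{lemma}[Vertical equation]\label{lem:vertical}
The operator $L_AN_{3,k}$ has order at most $n_k-1$. Its symbol $\sigma_{3,k}$ of that order satisfies $\pi_j\sigma_{3,k}=-\gamma M_{jk}$.
\end{lemma}

\begin{proof}
By \eqref{eq:linid}, $L_AN_{3,k}\phi=[E,w_k(x,\partial)\phi]-L_Av_k(x,\partial)\phi$, and the terms of order $n_k$ cancel by \eqref{eq:v}. The second identity in \eqref{eq:linid}, together with $[E(\xi),w_k]=0$, gives
\[
\nabla_i(L_AN_{3,k}\phi)^i=\big[E^i,(\nabla_iw_k)(x,\partial)\phi\big]-\big[E^i,(v_k)_i(x,\partial)\phi\big].
\]
Comparing the terms of order $n_k$, we get $\xi_i\sigma_{3,k}^i=[E^i,\nabla_iw_k]$. By equivariance,
\[
\nabla_iw_k=\gamma\,{\rm d}e_k\big(\nabla_iE(\xi)\big)+(\partial_i\gamma)e_k.
\]
The last term does not contribute to $\pi_j\sigma_{3,k}$, since $[e_j,e_k]=0$. The first one contributes $-\gamma\langle E^i,S_{jk}\nabla_iE(\xi)\rangle$.
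\end{proof}

\begin{proposition}[Reduced operator]\label{prop:scalar}
There are an even integer $m\geq2$ and a linear differential operator $N_A$, whose coefficients are polynomials in the jets of $A$ depending smoothly on $x$, such that $L_AN_A$ has order at most $m$. Wherever $E(x)$ is a regular triple, its symbol of order $m$ is $\rho\Delta\cdot\id$, where $\rho$ is a real scalar polynomial in $\xi$ without zeros on $\R^3\setminus0$.
\end{proposition}

\begin{proof}
We take transposes with respect to auxiliary Euclidean structures. For a large integer $d$, put
\[
G'=|\xi|^{2d-2\kappa}\sigma_1\sigma_1^t+|\xi|^{2d}\sigma_2\sigma_2^t,\qquad G=G'+\sum_j|\xi|^{2d-2m_j-2}\pi_j^t\pi_j.
\]
Let $E(x)$ be regular and $\xi\in\R^3\setminus0$. By \eqref{eq:ker}, $G$ is positive definite, preserves $\ker\pi$ and agrees with $G'$ there. Hence $G'\adj(G)=\det G\cdot\id$ on $\ker\pi$, where $\adj$ denotes the adjugate.

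Let $\sigma_3$ be the matrix with columns $\sigma_{3,k}$, and put $\hat M=\pi\sigma_3=-\gamma M$. The endomorphism $\det\hat M\cdot\id-\sigma_3\adj(\hat M)\pi$ takes values in $\ker\pi$. Therefore,
\[
\det G\,\det\hat M\cdot\id=G'\adj(G)\big(\det\hat M\cdot\id-\sigma_3\adj(\hat M)\pi\big)+\det G\;\sigma_3\adj(\hat M)\pi.
\]
The left-hand side is $\rho\Delta\cdot\id$ with $\rho=(-\gamma)^r\det G$, and it is homogeneous of an even degree $m$. The right-hand side has the form $\sum_\nu\sigma_\nu Z_\nu$, where $\nu$ runs over $1$, $2$ and the pairs $(3,k)$, and the $Z_\nu$ are polynomial in $\xi$ and in the jets of $A$. Keeping only the part of $Z_\nu$ of degree $m-\deg\sigma_\nu$, we define $N_A=\sum_\nu N_\nu Z_\nu(x,\partial)$.
\end{proof}

\subsection{A tame right inverse}\label{sec:tame}

Results of the following kind are due to Goodman and Yang \cite{GY} and to Nakamura and Maeda \cite{NM}. We prove the version that we need, using H\"ormander's positive commutator argument and complex absorption as in \cite{Va}. Let $K_t\subset\R^3$ be the closed ball of radius $t$ about $0$. Let $\mathcal D$ be the space of real $N\times N$ differential operators on $K_3$ of order at most $m$ whose symbol of order $m$ is scalar.

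\begin{proposition}\label{prop:tame}
Let $p_0(\xi)$ be a real homogeneous polynomial of even degree $m\geq2$, with $\partial_\xi p_0\neq0$ on $\R^3\setminus0$. Then there are a neighborhood $\mathcal U$ of $p_0(D)\id$ in $\mathcal D$ and a smooth tame family of linear maps $V(\Lambda):C^\infty(K_1,\R^N)\to C^\infty(K_3,\R^N)$, $\Lambda\in\mathcal U$, such that $\Lambda V(\Lambda)f=f$ on $K_1$.
\end{proposition}

\begin{proof}
Embed $K_3$ in a flat torus, with Sobolev norms $\|u\|_s=\|\langle D\rangle^su\|_{L^2}$. Take a real function $\chi$ supported in the interior of $K_3$ and equal to $1$ near $K_2$, and a real function $\psi$ whose zero set is exactly $K_2$. For $\Lambda\in\mathcal D$ with symbol $p\cdot\id$ and $0\leq\varepsilon\leq1$, define the differential operator
\[
\Lambda_\varepsilon=\chi\Lambda\chi-\mathrm i\psi\langle D\rangle^m\psi-\mathrm i\varepsilon\langle D\rangle^m
\]
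on the torus. Its principal symbol is the scalar $\sigma=\chi^2p-\mathrm i(\psi^2+\varepsilon)|\xi|^m$.

Put $\phi=\chi(x)\,x\cdot\partial_\xi p_0(\xi)\,|\xi|^{1-m}$ and $\{f,h\}=\partial_\xi f\cdot\partial_xh-\partial_xf\cdot\partial_\xi h$. Near $K_2$ we have $\{p_0,\phi\}=|\partial_\xi p_0|^2|\xi|^{1-m}$. Hence there are $c,c_0>0$ such that, for all $p$ which are $C^1$-close to $p_0$,
\begin{equation}\label{eq:escape}
\{\chi^2p,\phi\}+c_0\psi^2|\xi|^{m-1}\geq c|\xi|^{m-1}.
\end{equation}

\emph{Step 1.} Let $P$ be a square differential system of any size with principal symbol $\sigma\cdot\id$. We claim that, for smooth $u$,
\begin{equation}\label{eq:basic}
\|u\|_{m-1}\lesssim\|Pu\|_0+\|u\|_{m-2}.
\end{equation}
The constant depends on $P$ only through its size and a bound for $k_0$ derivatives of its coefficients, where $k_0\geq1$ depends only on $m$.

Write $P=P_0-\mathrm i\psi\langle D\rangle^m\psi-\mathrm i\varepsilon\langle D\rangle^m+P_1$, with $P_0$ formally self-adjoint and $P_1$ of order $m-1$. Let $\Theta$ be a scalar elliptic pseudodifferential operator with principal symbol $\theta=|\xi|^{(m-1)/2}e^{-\tau\phi}$. Modulo a smoothing operator, $\Theta P=(P+P_2)\Theta$, where $P_2$ has order $m-1$ and principal symbol $\mathrm i\{\sigma,\log\theta\}$. For $v=\Theta u$,
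\[
\operatorname{Re}\big(\mathrm i(P+P_2)v,v\big)\geq\|\psi v\|_{m/2}^2+\operatorname{Re}\big(\mathrm i(P_1+P_2)v,v\big).
\]
The Hermitian part of the principal symbol of $\mathrm i(P_1+P_2)$ is at least $\tau\{\chi^2p,\phi\}-c_1|\xi|^{m-1}$, with $c_1$ independent of $\tau$. Fix $\tau$ with $\tau c\geq c_1+1$. By interpolation,
\[
\|\psi v\|_{m/2}^2\geq\tau c_0\|\psi v\|_{(m-1)/2}^2-c_2\|v\|_{(m-3)/2}^2.
\]
Now \eqref{eq:escape} and G\aa rding's inequality yield
\[
\tfrac12\|v\|_{(m-1)/2}^2\leq\|(P+P_2)v\|_{-(m-1)/2}\,\|v\|_{(m-1)/2}+c_3\|v\|_{(m-3)/2}^2.
\]
Since $\Theta$ is elliptic of order $(m-1)/2$, this gives \eqref{eq:basic}. All the orders and Sobolev exponents involved depend only on $m$, and so does the number of derivatives of the coefficients that are used.

\emph{Step 2.} For $\Lambda$ in a small neighborhood $\mathcal U$ of $p_0(D)\id$, bounded in $C^{k_0+1}$, and for small $\varepsilon\geq0$, we have uniformly
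\begin{equation}\label{eq:inj}
\|u\|_{m-1}\lesssim\|\Lambda_\varepsilon u\|_0.
\end{equation}
Otherwise, \eqref{eq:basic} and Rellich's theorem would give, as a weak limit, a nonzero $u\in H^{m-1}$ with $\chi p_0(D)\chi u=\mathrm i\psi\langle D\rangle^m\psi u$. As $m-1\geq m/2$, we may pair this equation with $u$, and the imaginary part gives $\psi u=0$. So $u$ is supported in $K_2$ and $p_0(D)u=0$. The Fourier transform on $\R^3$ then shows that $u=0$, a contradiction.

\emph{Step 3.} Denote by $|\Lambda|_s$ one plus the $C^s$ norm of the coefficients of $\Lambda$. We claim that, uniformly for the same $\Lambda$ and $\varepsilon$,
\begin{equation}\label{eq:tame}
\|u\|_{s+m-1}\leq c(s)\big(\|\Lambda_\varepsilon u\|_s+|\Lambda|_{s+1}\|\Lambda_\varepsilon u\|_0\big),\qquad s=0,1,2,\dots
\end{equation}
For $s\geq1$, apply all the derivatives $\partial^\alpha$ of order $s$ to $\Lambda_\varepsilon u$, and put $U=(\partial^\alpha u)_{|\alpha|=s}$. The terms in which exactly one derivative falls on a leading coefficient form an operator of order $m-1$ applied to $U$. Together with $\Lambda_\varepsilon U$, they form $PU$ for a system $P$ as in Step 1. By interpolation, the $L^2$ norm of the remaining terms is bounded by a multiple of
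\[
\sum_{b=2}^{s+1}|\Lambda|_b\,\|u\|_{s+m-b}\lesssim|\Lambda|_2\|u\|_{s+m-2}+|\Lambda|_{s+1}\|u\|_{m-1}.
\]
Thus \eqref{eq:tame} follows by induction from \eqref{eq:basic}, applied to $U$, and \eqref{eq:inj}.

\emph{Step 4.} For small $\varepsilon>0$, the operator $\Lambda_\varepsilon$ is elliptic, and it has index zero because $\sigma$ lies in the lower half-plane. By \eqref{eq:inj} it is bijective on smooth functions. Letting $\varepsilon\to0$ and using \eqref{eq:tame}, we see that $\Lambda_0$ is bijective too, with a tame estimate for its inverse. The resolvent identity shows that the family of inverses is continuous, so it is smooth tame. Finally, let $\operatorname{Ext}$ be Seeley's extension operator \cite{Se} from $K_1$ to the torus, which is linear and bounded in every $C^s$ norm. Since $\Lambda$ is real and agrees with $\Lambda_0$ near $K_1$, we may take $V(\Lambda)f=\operatorname{Re}(\Lambda_0^{-1}\operatorname{Ext}f)|_{K_3}$.
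\end{proof}

\section{Reconstruction}\label{sec:reconstruction}

We now fix a 2-form $B$ with $B(0)$ regular, and an admissible value $a$ for it.

\subsection{Formal solutions}

Formal integrability for generic data is due to \cite{DGT}. We need to prescribe $A(0)$, so we give a direct proof. Here $e_j,w_j,v_j$ are formed with $B$. For any connection $A$, put
\begin{equation}\label{eq:RTI}
R=\E(A)-B,\qquad T=\nabla_iB^i,\qquad I_j=\langle w_j(x,\partial),T\rangle-(-1)^\kappa\langle v_j(x,\partial),R\rangle.
\end{equation}
The Noether identity reads $\nabla_iR^i+T=0$. Let $\iota_j$ be the linearization of $I_j$ at $A$.

\begin{lemma}\label{lem:iota}
The operator $\iota_j$ has order at most $n_j-1$. If $A(0)=a$, its symbol $\iota_j^0$ of that order at $x=0$ satisfies $\iota_j^0(\xi)(\xi\otimes e_k)=\gamma M_{jk}$.
\end{lemma}

\begin{proof}
The symbol of order $n_j$ is $b\mapsto\langle[B^i,w_j],b_i\rangle-\langle\ell(\xi)v_j,b\rangle$, which vanishes at every $x$ by \eqref{eq:v}. Next, $u\mapsto\iota_j^0(\xi)(\xi\otimes u)$ is the symbol of order $n_j$ of $\iota_j\circ\nabla$. By \eqref{eq:linid}, the term containing $R$ contributes only lower order terms to this operator. The other term is $\langle w_j(x,\partial),[\nabla_iu,B^i]\rangle$. With $X=B(\xi)$, its part of order $n_j$ has symbol
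\[
\big\langle\partial_{\xi_i}w_j,[u,\partial_iX]\big\rangle+\big\langle w_j,[[a_i,u],B^i]\big\rangle.
\]
We set $u=e_k$ and use $\partial_{\xi_i}w_j=\gamma\,{\rm d}e_j(B^i)+(\partial_{\xi_i}\gamma)e_j$. The last term drops out because $[e_j,e_k]=0$. By Lemma \ref{lem:S}, the result is $\gamma\langle B^i,S_{jk}(\partial_iX+[a_i,X])\rangle$.
\end{proof}

Freeze all coefficients at $x=0$. A \emph{relation} is a triple $(v,w,c)$ of polynomials in $\xi$, with values in $\g^3$, $\g$ and $\R^r$, such that
\[
\langle v,\ell(\xi)b\rangle+\langle w,[b_i,B^i]\rangle+\sum_jc_j\,\iota_j^0(\xi)b=0,\qquad b\in\g^3.
\]

\begin{lemma}\label{lem:relations}
If $A(0)=a$, the $\R[\xi]$-module of relations is generated by the triples $(\xi\otimes u,0,0)$, $u\in\g$, and $(-(-1)^\kappa v_j,w_j,0)$, $1\leq j\leq r$.
\end{lemma}

\begin{proof}
These triples are relations by \eqref{eq:v}. Let $(v,w,c)$ be any relation. Taking $b=\xi\otimes e_k$ gives $\gamma\sum_jc_jM_{jk}=0$, so $c=0$ because $\Delta\not\equiv0$. Then
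\begin{equation}\label{eq:rel}
(-1)^\kappa(\ell(\xi)v)^i+[B^i,w]=0.
\end{equation}
Contracting with $\xi$ and using Lemma \ref{lem:hartogs}(i), we get $w=\sum f_je_j$.

Suppose that $\kappa=2$. On the complex cone $\xi\cdot\xi=0$ we have $\ell(\xi)v=\xi\otimes(\xi\cdot v)$. Hence, for $\xi\neq0$ on this cone, \eqref{eq:rel} shows that $w(\xi)$ commutes with $B(\eta)$ whenever $\eta\cdot\xi=0$. By Lemma \ref{lem:hartogs}(ii), the $f_j$ vanish on the cone, and so they are divisible by $\gamma$.

In both cases $w$ is a polynomial combination of the $w_j$, and after subtracting generators we may assume that $w=0$. Then $\ell(\xi)v=0$, so $\xi\wedge v=0$. Exactness of the Koszul complex gives $v=\xi\otimes u(\xi)$ with $u$ polynomial.
\end{proof}

\begin{proposition}\label{prop:formal}
There is a smooth connection $A^0$ such that $A^0(0)=a$ and $\E(A^0)-B$ vanishes to infinite order at $0$.
\end{proposition}

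\begin{proof}
Write $O(d)$ for functions whose Taylor series at $0$ has no terms of degree less than $d$; this is no condition if $d\leq0$. We construct by induction on $k\geq1$ a polynomial connection $A$ with $A(0)=a$ and
\begin{equation}\label{eq:ind}
R=O(k-\kappa),\qquad T=O(k),\qquad I_j=O(k-n_j+1).
\end{equation}
For $k=1$, take the constant connection $a$. Then $T(0)=C_i^i=0$. The condition on $I_j$ is empty unless $n_j=1$, that is, $\kappa=j=1$. In that case $w_1=B(\xi)$ and $(v_1)_l=\frac12\epsilon_{lik}[B^i,B^k]$. Substitution in \eqref{eq:RTI} gives $I_1(0)=I(a)$, with $I$ as in \eqref{eq:I}, and this is zero.

Assume \eqref{eq:ind}, and let $\bar R,\bar T,\bar I_j$ be the homogeneous Taylor components of the indicated degrees, those of negative degree being zero. The component of degree $k-\kappa-1$ of the Noether identity, and that of degree $k-n_j$ of the definition of $I_j$, give
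\[
\partial_i\bar R^i=0,\qquad\langle w_j(0,\partial),\bar T\rangle-(-1)^\kappa\langle v_j(0,\partial),\bar R\rangle=0.
\]
By Lemma \ref{lem:relations}, it follows that
\begin{equation}\label{eq:pair}
\langle v(\partial),\bar R\rangle+\langle w(\partial),\bar T\rangle+\sum_jc_j(\partial)\bar I_j=0
\end{equation}
for every relation. Consider the linear map
\[
b\longmapsto\big(\ell(\partial)b,\;[b_i,B^i(0)],\;\iota_j^0(\partial)b\big),
\]
defined on $\g^3$-valued homogeneous polynomials of degree $k$. Differentiation is a perfect pairing between homogeneous polynomials of equal degree in $\xi$ and in $x$. Under this pairing, the annihilator of the image consists of the relations of the corresponding degrees. So, by \eqref{eq:pair}, some $b$ is sent to $-(\bar R,\bar T,\bar I_j)$.

The terms of $\E(A+b)$ which are nonlinear in $b$ are $O(2k-\kappa+1)$, and their contribution to $I_j$ is $O(2k-n_j+1)$. Since $k\geq1$, the connection $A+b$ satisfies \eqref{eq:ind} with $k+1$. The resulting formal series is the Taylor series of a smooth connection, by Borel's lemma.
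\end{proof}

\subsection{Smooth solutions}

\begin{theorem}[Reconstruction]\label{th:rec}
Let $\g$ be absolutely simple, let $B$ be a smooth 2-form with $B(0)$ regular, and let $a$ be admissible for $B$. Then $\E(A)=B$ has a smooth solution in a neighborhood of $0$, with $A(0)$ as close to $a$ as desired.
\end{theorem}

\begin{proof}
Let $A^0$ be given by Proposition \ref{prop:formal}. The forms $\E(A^0)$ and $B$ have the same jets at $0$. Hence the principal symbol of $L_{A^0}N_{A^0}$ at $0$ is, up to sign, $p_0=\rho\Delta$, where $\Delta$ is the polynomial of Definition \ref{def:adm}. By admissibility and Euler's formula, $\partial_\xi p_0\neq0$ on $\R^3\setminus0$.

In the variable $x/\delta$, the operator $\pm\delta^mL_{A^0}N_{A^0}$ tends to $p_0(D)\id$ in $\mathcal D$ as $\delta\to0$. Fix $\delta$ so that it lies in the neighborhood $\mathcal U$ of Proposition \ref{prop:tame}, and so that $\E(A^0)$ is regular on $K_{3\delta}$. Both properties persist for $A$ near $A^0$ in $C^\infty(K_{3\delta},\g^3)$. Undoing the scaling, we obtain a smooth tame family $V_A$ with $L_AN_AV_Af=f$ on $K_\delta$. Thus $N_AV_A$ is a smooth tame family of right inverses for the derivative of
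\[
\Phi:C^\infty(K_{3\delta},\g^3)\to C^\infty(K_\delta,\g^3),\qquad\Phi(A)=\E(A)|_{K_\delta},
\]
near $A^0$. Let $\zeta$ be a compactly supported function equal to $1$ near $0$, and put
\[
B_t=\E(A^0)+\zeta(x/t)\big(B-\E(A^0)\big).
\]
Since $B-\E(A^0)$ vanishes to infinite order, $B_t\to\Phi(A^0)$ in $C^\infty(K_\delta,\g^3)$ as $t\to0$. By Theorem \ref{th:NM}, any given neighborhood of $A^0$ contains, for small $t$, a connection with $\Phi(A)=B_t$. Finally, $B_t=B$ near $0$.
\end{proof}

Definitions \ref{def:regular} and \ref{def:strong} make sense for semisimple algebras, where they again describe open dense sets, and they pass to the components in the simple ideals.

\begin{theorem}[Prescribed curvature and prescribed current]\label{th:main}
Let $\g$ be a real semisimple Lie algebra without complex simple ideals, and let $B$ be a smooth $\g$-valued 2-form near a point $x_0$ of an oriented Riemannian three-manifold.
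\begin{enumerate}[(i)]
\item There is a proper algebraic subset of the space of 2-jets at $x_0$ such that, if $j^2_{x_0}B$ lies outside it, then each of the equations $F_A=B$ and ${\rm d}_A\star F_A=B$ has a smooth solution near $x_0$.
\item Let $\g$ be compact. If $B(x_0)$ is regular, then ${\rm d}_A\star F_A=B$ has a smooth solution near $x_0$. If $B(x_0)$ is strongly regular, then so does $F_A=B$.
\end{enumerate}
\end{theorem}

\begin{proof}
On each simple ideal, apply Theorem \ref{th:rec} to an admissible value given by Proposition \ref{prop:generic} in case (i), and by Proposition \ref{prop:compact} in case (ii). The sum of the resulting connections is a solution.
\end{proof}

\begin{remark}
Some hypothesis on $B$ is necessary. If $e\neq0$ commutes with every $B^i(0)$, the Noether identity forces $\langle e,\partial_iB^i(0)\rangle=0$. Hence most forms with this value at $0$ are neither curvatures nor currents.
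\end{remark}

\section{Examples}\label{sec:examples}

We finish with three applications: connections on vector bundles, explicit data for compact groups, and the non-uniqueness of the potential.

\subsection{Matrices of 2-forms}

Let $\Omega$ be a smooth real $n\times n$ matrix of 2-forms in three variables. If $\Omega={\rm d}\omega+\omega\wedge\omega$, then $\operatorname{tr}\Omega$ is closed. Conversely, suppose that $\operatorname{tr}\Omega$ is closed. The trace part of the equation is solved by the Poincar\'e lemma, and the trace-free part is \eqref{eq:curv} for $\g=\mathfrak{sl}(n,\R)$. Hence $\Omega$ is the curvature matrix of a smooth linear connection near every point where the 2-jet of its trace-free part is generic. For skew-Hermitian matrices with closed trace, it is enough that the trace-free part be strongly regular at the point, and $\omega$ can be taken skew-Hermitian.

\subsection{Regular triples}

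For $\g=\mathfrak{su}(2)$, regularity and strong regularity both mean that $B^1,B^2,B^3$ are linearly independent. For $\g=\mathfrak{su}(n)$, regularity means that no matrix $B(\xi)$, $\xi\in\CC^3\setminus0$, has an eigenspace of dimension greater than one. A regular triple is strongly regular if, in an eigenbasis of $B^1$, there is no off-diagonal position where $B^2$ and $B^3$ both vanish.

For any compact $\g$, a basis of a principal $\mathfrak{su}(2)$ is a regular triple. It becomes strongly regular after adding to $B^2$ a small generic element. Theorem \ref{th:main} applies to every smooth form taking such a value at one point, whatever its derivatives are.

\subsection{The Wu--Yang ambiguity}

Wu and Yang \cite{WY} observed that gauge inequivalent potentials may have the same curvature, and Freedman and Khuri \cite{FK} exhibited continuous families of them for $\operatorname{SU}(2)$ in dimension three. Our construction shows that non-uniqueness is the generic local behavior of smooth fields for all compact semisimple groups.

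\begin{corollary}
In each of the two cases of Theorem \ref{th:main}(ii), there are infinitely many pairwise gauge inequivalent germs of smooth solutions.
\end{corollary}

\begin{proof}
The number $\sum_{i,k}|\nabla_i\E(A)^k|^2(0)$ is gauge invariant. On a solution it equals $\sum_{i,k}|\partial_iB^k+[A_i,B^k]|^2(0)$. The linear map $a\mapsto([a_i,B^k(0)])_{i,k}$ is injective by Lemma \ref{lem:hartogs}(ii), and $A(0)$ can be made arbitrarily large by Proposition \ref{prop:compact} and Theorem \ref{th:rec}. So the invariant is unbounded on the set of solutions.
\end{proof}

\end{document}
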